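\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Stable convection rolls are orthogonal to the side walls of a wide container}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convection rolls are seen to end at right angles on the side walls of their container. This rule has so far been supported by formal amplitude equations, variational models and computations. We prove it near onset for the three-dimensional Boussinesq system, with rigid conducting walls and any Prandtl number. The Rayleigh number is $\mathcal{R}_c(1+\e^2)$ with $\e$ small, and the cross-section of the container is $\Omega/\e$, where $\Omega$ is any bounded Lipschitz domain. In a layer of thickness $\delta/\e$ along a long enough and nearly straight piece of wall, with normal $n$, every linearly stable steady solution $U=(u,\theta)$ satisfies
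\[
\text{mean of }|\partial_nU|^2\le C\delta\e^2,\qquad \text{mean of }|\nabla_x\theta|^2\ge \e^2/C .
\]
A steady solution without this property has at least $\mathrm{const}/\e$ unstable eigenvalues. In particular, axisymmetric convection in a wide cylinder is unstable. No smallness, symmetry or form of the pattern is assumed. The main difficulty is that the linearized operator is not self-adjoint and has no spectral gap. We show that its resolvent is close to a self-adjoint one in the Hilbert--Schmidt norm, which is enough for counting eigenvalues.
\end{abstract}

\section{Introduction and Results}

We consider the Boussinesq system
\begin{equation}\label{bous}
\begin{aligned}
\mathcal{P}^{-1}(\partial_tu+u\cdot\nabla u)&=\Delta u-\nabla p+r\theta\,\mathbf{e}_z,\qquad \dv u=0,\\
\partial_t\theta+u\cdot\nabla\theta&=\Delta\theta+ru_3 .
\end{aligned}
\end{equation}
Here $u=(u_h,u_3)$ is the velocity, $\theta$ is the deviation of the temperature from the conduction profile, $\mathcal{P}>0$ is the Prandtl number and $\mathcal{R}=r^2$ is the Rayleigh number. The fluid fills a container with rigid and conducting boundary:
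\begin{equation}\label{bc}
(x,z)\in D_\e=\Omega_\e\times I,\quad \Omega_\e=\Omega/\e,\quad I=(-\tfrac12,\tfrac12),\qquad U=(u,\theta)=0\text{ on }\partial D_\e ,
\end{equation}
where $\Omega\subset\R^2$ is a bounded connected Lipschitz domain. We take
\[
\mathcal{R}=\mathcal{R}_c(1+\e^2),\qquad 0<\e\ll1,
\]
$\mathcal{R}_c=r_c^2$ being the threshold of convection in the infinite layer. Our aim is to find the orientation, near the side walls, of all stable steady solutions of (\ref{bous}), (\ref{bc}).

\subsection{Origin of the problem}

Slightly above threshold, the flow in a wide container is made of patches of rolls, whose wave number is close to a critical value $k_c$. The equations do not favour any horizontal direction. Yet, when the side walls impose no thermal forcing, the rolls are observed to reach them orthogonally (see the review \cite{BPA}). Straight parallel rolls cannot do so on the whole boundary, so this rule is a main cause of the curved rolls and defects seen in experiments.

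The classical explanations start from the amplitude equations of Newell and Whitehead \cite{NW} and Segel \cite{Seg}, in which the envelope of the rolls varies over a length $\e^{-1}$ across the rolls and $\e^{-1/2}$ along them. Pomeau and Zaleski \cite{PZ} observed that rolls parallel to a wall are weak in a wide layer, where orthogonal rolls are free to grow. This is the mechanism of our proof. Cross \cite{Cross} found a surface term favouring orthogonality in the Lyapunov functional of the amplitude equations, in the limit where $\e\to0$ and $\Omega$ is large. Zaleski, Pomeau and Pumir \cite{ZPP} studied the optimal angle in a variational model. Formal asymptotic solutions in rectangular containers, made of two orthogonal families of rolls, were built by Daniels with Weinstein \cite{DW} and with Lee \cite{DL}.

These works are not proofs for (\ref{bous}), which is not a gradient system, and they prescribe the local form of the pattern. Chiam, Paul, Cross and Greenside \cite{CPCG}, who studied numerically the role of the mean flow, described the rule as ``still without much theoretical understanding''. On the mathematical side, the effect of boundaries on stripes is studied in \cite{MS,DEFS} for one-dimensional models, where there is no orientation to select. Junctions between two families of rolls are constructed for the Boussinesq system in \cite{HI,BHI,Io}, in the infinite layer and without a study of their stability. We know of no earlier theorem giving the orientation of rolls at a side wall for (\ref{bous}).

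\subsection{Sketch of the method and results}

Let $\mathcal{R}(k)$ be the neutral curve of the infinite layer, and set
\[
\xi^2=\mathcal{R}''(k_c)/(2\mathcal{R}_c)>0 .
\]
Numerically $\mathcal{R}_c\approx1708$, $k_c\approx3.117$ and $\xi^2\approx0.148$. We write $X=\e x$. Given $L>\pi\xi$ and $0<\delta\le1$, we say that $\B=(0,L)\times(0,\delta)$ is a \emph{wall box} if, in suitable orthonormal coordinates $(X_1,X_2)$,
\begin{equation}\label{box}
(0,L)\times(\delta/2,\delta)\subset\Omega,\qquad \big((-1,L+1)\times(-1,0)\big)\cap\Omega=\emptyset .
\end{equation}
Thus $x_1$ runs along the wall and $x_2$ is the normal coordinate. Fields are extended by zero outside $D_\e$, and $[f]_\B$ denotes the mean of $f$ over $(\B/\e)\times I$.

The \emph{eigenvalues} of a steady solution are the growth rates $\lambda$ of the linearized system, counted with algebraic multiplicity. The solution is \emph{linearly stable} if they all satisfy $\re\lambda\le0$.

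The proof has two parts. First, energy estimates show that in any steady solution the rolls which are not orthogonal to the wall are weak in a thin wall box. Second, if the convection as a whole is weak in the box, then about $1/\e$ independent packets of nearly orthogonal rolls can draw energy from it. For a gradient system one such packet would give an instability. This is not so here, since the linearized operator is not self-adjoint. Nor can a center manifold be used: the number of critical modes grows at least like $1/\e$, and no gap separates them from the other modes. We use instead the large number of packets. A perturbation which is small in the Hilbert--Schmidt norm can move only a small fraction of the corresponding eigenvalues.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $\mathcal{P}$, with the following property. Let $\Omega$ be a bounded Lipschitz domain and $\B$ a wall box. There is $\gamma>0$ such that, for $\e$ small enough, every steady solution $U=(u,\theta)$ of (\ref{bous}), (\ref{bc}) satisfies
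\begin{equation}\label{normal}
[\,|\partial_2U|^2]_\B\le C\delta\e^2 ,
\end{equation}
and at least one of the following statements:

i) $[\,|\nabla_x\theta|^2]_\B\ge C^{-1}(1-\pi^2\xi^2/L^2)\,\e^2$;

ii) $U$ has at least $\gamma/\e$ eigenvalues with $\re\lambda\ge\gamma\e^2$.

\noindent In particular every linearly stable steady solution satisfies i), and
\begin{equation}\label{ratio}
\frac{[\,|\partial_2U|^2]_\B}{[\,|\nabla_x\theta|^2]_\B}\le\frac{C^2\,\delta}{1-\pi^2\xi^2/L^2}.
\end{equation}
\end{theorem}

For small $\delta$, a stable flow therefore has amplitude at least of order $\e$ in the box, and it varies there almost only along the wall. Its wave vectors make with the wall an angle whose mean square is $O(\delta)$, so the axes of the rolls are orthogonal to the wall up to this error. If $\Omega$ is a convex polygon, each side longer than $\pi\xi$ carries a wall box for every $\delta$. Hence the ratio (\ref{ratio}) tends to zero when $\e\to0$ and then $\delta\to0$. For curved walls we have two consequences.

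\begin{corollary}\label{smooth}
Let $\Omega=R\,\Omega_0$, where $\Omega_0$ is a bounded domain of class $C^2$. There is $C_0=C_0(\Omega_0)$ such that, for $R\ge C_0$, the whole of $\partial\Omega$ is covered by finitely many wall boxes with $L=2\pi\xi$ and $\delta=C_0/R$. For $\e$ small enough, depending on $R$, and for every linearly stable steady solution, the ratio (\ref{ratio}) is at most $2C^2C_0/R$ in each of them.
\end{corollary}

\begin{corollary}\label{axi}
There is $R_0=R_0(\mathcal{P})$ with the following property. If $\Omega$ is a disc of radius $R\ge R_0$, there is $\gamma>0$ such that, for $\e$ small enough, every axisymmetric steady solution has at least $\gamma/\e$ eigenvalues with $\re\lambda\ge\gamma\e^2$.
\end{corollary}

Statement ii) comes from a criterion which holds everywhere in the container.

\begin{theorem}\label{crit}
There is $g>0$, depending only on $\mathcal{P}$, with the following property. Consider steady solutions along a sequence $\e\to0$. The functions
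\[
\rho_\e(X)=\e^{-2}\int_I\theta(X/\e,z)^2\,dz
\]
are bounded in $L^2(\Omega)$. Assume that they converge weakly to $\rho$, and that
\begin{equation}\label{neg}
\int_\Omega\Big(\xi^2|\omega\cdot\nabla a|^2+(g\rho-1)a^2\Big)dX<0
\end{equation}
for some unit vector $\omega$ and some real $a\in C_c^\infty(\Omega)$. Then ii) holds, for some $\gamma>0$ and all small $\e$ in the sequence.
\end{theorem}

\begin{remark}
The theorems concern all steady solutions, and they do not assert that a stable one exists. The bound on $\e$ depends on $\Omega$ and $\B$. The orientation is obtained in the mean over a layer containing many wavelengths, and we do not describe the thinner layer of size $\e^{-1/2}$. Insulating side walls and time-dependent flows are not treated.
\end{remark}

Section \ref{sgen} gives the formulation and the linear theory. In section \ref{ssteady} we estimate the steady solutions and prove (\ref{normal}). In section \ref{slin} we study the linearized operator and prove Theorem \ref{crit}. Theorem \ref{main} and its corollaries are completed in section \ref{send}. Two computations in the infinite layer are left to the Appendix.

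The new points are the following.

i) Bounds for the amplitude, the mean flow and the local energy of all steady solutions in a wide container.

ii) A reduction of the linearized operator at an arbitrary steady pattern to a self-adjoint operator, with a loss of $o(1/\e)$ eigenvalues.

iii) The orthogonality rule, and the instability of concentric rolls, for the full system (\ref{bous}).

\section{General properties of the system}\label{sgen}

\subsection{Formulation and symmetry}

Let $\V$ be the space of complex fields $V=(v,\vartheta)\in H_0^1(\R^2\times I)^4$ with $\dv v=0$, and $\V_\e$ the subspace of those which vanish outside $D_\e$. We set
\begin{gather*}
\langle V,V'\rangle=\int(\mathcal{P}^{-1}v\cdot\overline{v'}+\vartheta\overline{\vartheta'}),\qquad b(V,V',V'')=\langle(v\cdot\nabla)V',V''\rangle,\\
Q_r(V,V')=\int\nabla V:\nabla\overline{V'}-r\int(\vartheta\overline{v_3'}+v_3\overline{\vartheta'}),
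\end{gather*}
and write $Q_r(V)=Q_r(V,V)$ and $Q=Q_{r_c}$. Note that $2(r-r_c)=r_c\e^2+O(\e^4)$. On real fields, $b$ is antisymmetric in its last two arguments. A steady solution is a real $U\in\V_\e$ such that
\begin{equation}\label{steady}
Q_r(U,V)+b(U,U,V)=0\quad\text{for all }V\in\V_\e .
\end{equation}

We call a field \emph{even} if $v_3,\vartheta$ are even in $z$ and $v_h$ is odd, and \emph{odd} in the opposite case. We write $V=V_e+V_o$ and $\V=\V^e\oplus\V^o$. The two classes are orthogonal for $\langle\cdot,\cdot\rangle$ and for $Q_r$. The field $(v\cdot\nabla)V'$ is odd when $V,V'$ are in the same class, and even when they are in different classes.

The constants $C,c>0$ depend only on $\mathcal{P}$. The symbols $\lesssim$, $O$, $o$ may also depend on $\Omega$ and on fixed test functions. The $L^p$ norm is $\|\cdot\|_p$. The \emph{frequencies} of a function are the support of its Fourier transform in $x$. We often use Bernstein's inequality: for frequencies in a fixed ball, horizontal derivatives are bounded in $L^p$ by the function itself. Finally $\chi_\e(x)=\chi(\e x)$.

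\subsection{Linear study in the infinite layer}

The critical mode has smooth, real, even profiles $W(z),\Theta(z)$, with $W=W'=\Theta=0$ on $\partial I$. We normalize it by $\int_I\Theta^2=1$, and we have $c_*=r_c\int_IW\Theta>0$. For a function $\phi(x)$ we define the even solenoidal field
\[
\E\phi=\big(k_c^{-2}W'\nabla\phi,\ -k_c^{-2}W\Delta\phi,\ \Theta\phi\big).
\]
Let $\mathcal{O}=\{k\in\R^2:\ k_c/2\le|k|\le2k_c\}$. The next lemma is proved in Appendix \ref{appneutral}.

\begin{lemma}\label{linear}
a) $Q\ge0$ on $\V$, and $\|V\|_{H^1}^2\le CQ(V)$ on $\V^o$.

b) Every $V\in\V^e$ can be written $V=\E\phi+V'$, where $\phi$ depends linearly on $V$, is real if $V$ is real, has frequencies in $\mathcal{O}$, and
\[
\|\phi\|_2\le C\|V\|_2,\qquad \|(\Delta+k_c^2)\phi\|_2^2+\|V'\|_{H^1}^2\le CQ(V).
\]

c) There is an operator $\E_1$ of the same form as $\E$, with other profiles, such that for real $a\in C_c^\infty(\Omega)$ and $|\omega|=1$ the field
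\[
\Phi_\omega=\big(\E+\E_1(\Delta+k_c^2)\big)\big(\e\,a(\e x)e^{ik_c\omega\cdot x}\big)\in\V_\e^e
\]
satisfies, uniformly in $\omega$,
\[
Q_r(\Phi_\omega)=c_*\e^2\int_\Omega\big(\xi^2|\omega\cdot\nabla a|^2-a^2\big)+O(\e^3).
\]
\end{lemma}

By a), for each square integrable field $f$ there is a unique $Gf\in\V_\e^o$ such that
\[
Q(Gf,V)=\langle f,V\rangle\quad\text{for all }V\in\V_\e^o ,
\]
and $\|Gf\|_{H^1}\le C\|f\|_2$. We define $G^\infty$ in the same way, with $\V^o$ in place of $\V_\e^o$.

\section{Estimates for the steady solutions}\label{ssteady}

\subsection{Amplitude}

Let $U$ be a steady solution. By Lemma \ref{linear} b) we write
\[
U=\Psi+U',\qquad\Psi=\E\psi,\qquad U'=U_e'+U_o .
\]

\begin{lemma}\label{ampl}
All steady solutions satisfy
\[
\|\psi\|_2\lesssim1,\qquad\|\psi\|_4\lesssim\e^{1/2},\qquad\|(\Delta+k_c^2)\psi\|_2+\|U'\|_{H^1}\lesssim\e .
\]
\end{lemma}

\begin{proof}
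Set $\eta=\e\|U\|_2$ and $N=\|\psi\|_4$. The maximum principle for $\theta-rz$ gives $|\theta|\le r$. Then $\|\nabla u\|_2^2=r\int\theta u_3$ gives $\eta\lesssim1$. With $V=U$ in (\ref{steady}) we get $Q(U)\lesssim\eta^2$, hence
\[
\|(\Delta+k_c^2)\psi\|_2+\|U'\|_{H^1}\lesssim\eta .
\]
The function $f=\int_I\theta\Theta\,dz$ belongs to $H_0^1(\Omega_\e)$, with $|f|\le r$ and $\|f-\psi\|_{H^1}\lesssim\eta$. Therefore
\[
\|f^2\|_{H^1}\lesssim N^2+\eta,\qquad\|f^2-\psi^2\|_2\lesssim\eta(N+\eta).
\]
Let $\zeta=W'\Theta+3W\Theta'$. This function is odd, vanishes on $\partial I$, and is not identically zero since $\Theta^2\zeta=(W\Theta^3)'$. We test the temperature equation with $\zeta f^2$. Only $U_o$ appears in the linear terms, so
\[
\Big|\int(u\cdot\nabla\theta)\,\zeta f^2\Big|\lesssim\eta(N^2+\eta).
\]
After an integration by parts, the contribution of $\theta'=\theta-\Theta\psi$ to the integral is at most $\|\theta'\|_4\|u\|_4\|\zeta f^2\|_{H^1}$. In what remains we replace $u$ by the velocity of $\Psi$, and then $f^2$ by $\psi^2$. These three errors are $O(\eta(N^2+\eta)(1+N))$, and we are left with
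\[
k_c^{-2}\int\zeta\big(W'\Theta|\nabla\psi|^2-W\Theta'\psi\Delta\psi\big)\psi^2=-\frac{\|\zeta\|_2^2}{3k_c^2}\int\psi^3\Delta\psi=\frac{\|\zeta\|_2^2}{3}N^4+O(\eta N^3).
\]
Thus $N^4\lesssim\eta(N^2+\eta)(1+N)$. This gives first $N\lesssim1$, and then $N^2\lesssim\eta$. Finally
\[
\|U\|_2\le|D_\e|^{1/4}\|U\|_4\lesssim\e^{-1/2}\eta^{1/2}=\|U\|_2^{1/2},
\]
so that $\|U\|_2\lesssim1$ and $\eta\lesssim\e$.
\end{proof}

It follows that $\rho_\e$ is bounded in $L^2$, and that $\rho_\e-\e^{-2}\psi^2(\cdot/\e)\to0$ in $L^2(\R^2)$. From now on we consider a sequence $\e\to0$ along which $\rho_\e\rightharpoonup\rho$. For bounded $\chi$ with compact support and $j\ge0$, we have
\begin{equation}\label{dens}
\int\chi_\e|\nabla^j\psi|^2\,dx\to k_c^{2j}\int\chi\rho\,dX .
\end{equation}
For smooth $\chi$ this follows by integrating by parts and using Lemma \ref{ampl}. The general case follows by density, since the functions $\e^{-2}|\nabla^j\psi|^2(\cdot/\e)$ are bounded in $L^2$.

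\subsection{Mean flow and mean temperature}

The odd part contains the mean flow, which depends on the whole container through the pressure. Let $\Pi$ be the projection on the frequencies $|k|\le\e^{1/3}$.

\begin{lemma}\label{mean}
We have $\|\Pi u_o\|_2\lesssim\e^{10/9}$. Moreover, weakly in $L^2(\Omega\times I)$,
\begin{equation}\label{weak}
\e^{-2}u_o(X/\e,z)\rightharpoonup0,\qquad\e^{-2}\theta_o(X/\e,z)\rightharpoonup\rho(X)\Theta_0(z),
\end{equation}
where $\Theta_0\not\equiv0$ solves $\Theta_0''=(W\Theta)'$ and vanishes on $\partial I$.
\end{lemma}

\begin{proof}
Let $f=(f_h,0,0)$ be a real odd field with $\Pi f=f$ and $\|f\|_2=1$, and let $V=Gf$. We first show that
\begin{equation}\label{slow}
\|\nabla_xV\|_2\lesssim\e^{1/9}.
\end{equation}
We compare energies, in the manner of Savar\'e \cite{Sav}. Since $\Omega$ is Lipschitz, there is a vector field $j\in C_c^\infty(\R^2)$ such that $X+t\,j(X)$ lies at distance at least $t$ from $\R^2\setminus\Omega$, for all $X\in\Omega$ and small $t>0$ (\cite{EG}, section 2.1). Put $\ell=\e^{-1/9}$ and $\varphi(x)=x+\ell j(\e x)$, and define $\tilde V$ by
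\[
\tilde V(\varphi(x),z)=\Big(\frac{D\varphi\,v_h}{\det D\varphi},\ \frac{v_3}{\det D\varphi},\ \vartheta\Big)(x,z).
\]
This field is odd and solenoidal, and $Q(\tilde V)=Q(V)+O(\e\ell)$. Let $Y$ be its convolution in $x$ with a nonnegative mollifier of radius $\ell/2$. Then $Y\in\V_\e^o$ and $\|\nabla_xY\|_2\lesssim1/\ell$. Since $Q$ is convex and translation invariant, $Q(Y)\le Q(\tilde V)$. Transferring the two operations to $f$, and using $\|\nabla_xf\|_2\le\e^{1/3}$, we get $\langle f,Y-V\rangle=O(\ell\e^{1/3})$. Hence
\[
Q(Y-V)=Q(Y)-Q(V)-2\langle f,Y-V\rangle\lesssim\ell\e^{1/3}=\e^{2/9},
\]
which proves (\ref{slow}).

Since $\partial_zv_3=-\dv v_h$, and $-\Delta\vartheta=r_cv_3$ in $D_\e$, all entries of $\nabla V$ except $\partial_zv_h$ are $O(\e^{1/9})$ in $L^2$. By (\ref{steady}) and Lemma \ref{ampl},
\[
\langle U_o,f\rangle=Q(U_o,V)=b(U,V,U)+O(\e^3)=b(\Psi,V,\Psi)+O(\e^{3/2}).
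\]
As $\|\Psi\|_4^2\lesssim\e$, the small entries of $\nabla V$ contribute $O(\e^{10/9})$. The entry $\partial_zv_h$ is multiplied by
\[
\Psi_3\Psi_h=-k_c^{-4}WW'\,\dv\big(\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2\,\mathrm{Id}\big).
\]
Integrating by parts in $z$ and in $x$, we bound its contribution by $\e\|\nabla_xV\|_2$. So $\|\Pi u_{o,h}\|_2\lesssim\e^{10/9}$. Incompressibility gives $\|\Pi u_{o,3}\|_2\lesssim\e^{4/3}$. This proves the first estimate, and with it the first limit in (\ref{weak}).

The rescaled $\theta_o$ is bounded in $L^2(\Omega;H_0^1(I))$. Let $\tilde\theta$ be a weak limit. We test the temperature equation with $\chi_\e(x)\zeta(z)$, where $\chi\in C_c^\infty(\Omega)$ and $\zeta\in C_c^\infty(I)$ is odd. In the limit, $\int\chi\zeta'\partial_z\tilde\theta=\int_\Omega\chi\rho\int_I\zeta'W\Theta$, that is $\tilde\theta=\rho\Theta_0$. Lastly $\Theta_0\not\equiv0$, because $W\Theta$ is not constant.
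\end{proof}

\subsection{Local energy}

For $V\in\V_\e^e$ and real $\chi\in C_c^\infty(\R^2)$, define
\[
\chi\star V=\chi_\e V-\Big(\nabla\chi_\e\cdot\int_{-1/2}^zv_h\,dz'\Big)\mathbf{e}_z .
\]
Since $v_h$ is odd in $z$, this field belongs to $\V_\e^e$. It is essential that the constant in the next lemma does not depend on $\Omega$.

\begin{lemma}\label{local}
If $\chi=\chi_0^2$ with real $\chi_0\in C_c^\infty(\R^2)$, then
\[
\limsup\e^{-2}Q(\chi\star U_e)\le C\int(\chi_0^4+|\nabla\chi_0|^4)\,dX .
\]
\end{lemma}

\begin{proof}
\emph{First step.} We show that, for any $\chi\in C_c^\infty(\R^2)$, the field $\chi_\e U_o$ is at distance $o(\e)$ from $\V_\e^o$ in $H^1$. The mean $\bar u=\int_Iu_{o,h}dz$ is solenoidal and vanishes on $\partial\Omega_\e$. So $h(X)=\e^{-2}\bar u(X/\e)\cdot\nabla\chi(X)$ has zero integral, and $h\rightharpoonup0$ in $L^2(\Omega)$ by (\ref{weak}). On a Lipschitz domain the divergence has a bounded linear right inverse, from the functions of $L^2$ with zero mean to $H_0^1$ (Bogovskii; see \cite{Galdi}, section III.3). We thus get $\tilde v$ with $\dv\tilde v=h$, which tends to zero weakly in $H_0^1(\Omega)$ and strongly in $L^2$. Then $v(x)=\e^2\tilde v(\e x)$ satisfies $\dv v=\bar u\cdot\nabla\chi_\e$ and $\|v\|_{H^1}=o(\e)$. Take an even $\varpi\in C_c^\infty(I)$ of integral one. The field
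\[
\chi_\e U_o-\Big(\varpi v,\ \nabla\chi_\e\cdot\int_{-1/2}^z(u_{o,h}-\varpi\bar u)\,dz',\ 0\Big)
\]
is in $\V_\e^o$ and gives the required approximation.

\emph{Second step.} We test (\ref{steady}) with the sum of $\chi^2\star U_e$ and of this approximation of $\chi_\e^2U_o$. The test field differs from $\chi_\e^2U$ by an even field of size $O(\e)$ and an odd field of size $o(\e)$, in $H^1$. The odd one contributes $o(\e^2)$ to (\ref{steady}). In the term $b$, the even one meets only products of $U_e$ with $U_o$, and contributes $O(\e^{5/2})$. Moreover
\[
b(U,U,\chi_\e^2U)=-\frac12\int u_h\cdot\nabla(\chi_\e^2)\,(\mathcal{P}^{-1}|u|^2+\theta^2)=O(\e\|U_o\|_2\|U\|_4^2)=O(\e^3),
\]
because the term cubic in $U_e$ is odd in $z$. Hence
\begin{equation}\label{locid}
Q_r(U_e,\chi^2\star U_e)+Q_r(U_o,\chi_\e^2U_o)=o(\e^2).
\end{equation}

\emph{Third step.} The second term of (\ref{locid}) equals $Q(\chi_\e U_o)+O(\e^4)$. By the first step, Lemma \ref{linear} a) and (\ref{weak}), it is at least $c\e^2\int\chi^2\rho^2-o(\e^2)$. For the first term, write $\chi\star U_e=\chi_\e U_e+y\,\mathbf{e}_z$. Then $\chi^2\star U_e=\chi_\e^2U_e+2\chi_\e y\,\mathbf{e}_z$, and $Q_r(\chi\star U_e)-Q_r(U_e,\chi^2\star U_e)$ is equal to
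\[
\int\Big(|\nabla\chi_\e|^2|U_e|^2+|\nabla y|^2+2\nabla\chi_\e\cdot(u_{e,3}\nabla y-y\nabla u_{e,3})\Big).
\]
By (\ref{dens}) this is at most $C\e^2\int|\nabla\chi|^2\rho+o(\e^2)$. Changing $Q_r$ into $Q$, we obtain
\[
\limsup\e^{-2}Q(\chi\star U_e)+c\int\chi^2\rho^2\le C\int(\chi^2+|\nabla\chi|^2)\rho .
\]
Now $\chi^2+|\nabla\chi|^2=\chi\,(\chi_0^2+4|\nabla\chi_0|^2)$, and Young's inequality ends the proof.
\end{proof}

\subsection{The normal derivative near a wall}\label{swall}

\begin{lemma}\label{wall}
If $V\in\V^e$ vanishes for $x_2<0$, then for $d\ge1$
\[
\int_{x_2<d}|\partial_2V|^2\le Cd^2Q(V).
\]
\end{lemma}

\begin{proof}
Write $V=\E\phi+V'$. Let $f$ be the product of $\E\phi$ by a smooth function of $x_2$, equal to $0$ for $x_2\le-1$ and to $1$ for $x_2\ge0$. Since $\E\phi=-V'$ for $x_2<0$, the field $h=(\Delta_x+k_c^2)f$ satisfies $\|h\|_2^2\le CQ(V)$. A Fourier transform in $x_1$ gives $\partial_2^2\hat f+\nu\hat f=\hat h$, with $\nu=k_c^2-k_1^2$. If $\nu\ge0$, then
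\[
\partial_2\hat f(x_2)=\int_{-1}^{x_2}\cos(\sqrt\nu\,(x_2-t))\,\hat h(t)\,dt .
\]
If $\nu<0$, then $\|\partial_2^2\hat f\|_{L^2(\R)}\le\|\hat h\|_{L^2(\R)}$. In both cases $|\partial_2\hat f(x_2)|^2\le(x_2+1)\|\hat h\|_{L^2(\R)}^2$. We integrate in $k_1$, $z$ and $x_2\in(0,d)$, and add the bound on $V'$.
\end{proof}

Let $\B$ be a wall box. Take $0\le\chi_0\le1$, equal to $1$ on $[0,L]\times[0,1]$, supported in $(-1,L+1)\times(-1,2)$, with $|\nabla\chi_0|\le C$. By (\ref{box}), the field $\chi_0^2\star U_e$ vanishes for $x_2<0$, and it equals $U_e$ over $\B/\e$. Lemmas \ref{local} and \ref{wall} with $d=\delta/\e$, together with $\|U_o\|_{H^1}\to0$, give
\[
\limsup\int_{(\B/\e)\times I}|\partial_2U|^2\le CL\delta^2 .
\]
The domain of integration has volume $L\delta\e^{-2}$, and every sequence of steady solutions has a subsequence along which $\rho_\e$ converges weakly. This proves (\ref{normal}) for $\e$ small enough, with a larger $C$.

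\section{Study of the linearized operator}\label{slin}

Let $\mathcal{H}=\mathcal{H}^e\oplus\mathcal{H}^o$ be the closure of $\V_\e$ for $\langle\cdot,\cdot\rangle$. The linearized system is $\partial_tV=-\mathcal{A}V$, where $\mathcal{A}$ is the operator in $\mathcal{H}$, with compact resolvent, defined by the form $Q_r+n_U$ on $\V_\e$, and
\[
n_U(V,V')=b(U,V,V')+b(V,U,V').
\]
The form $n_{U_o}$ preserves the two classes, while $n_{U_e}$ exchanges them. We fix
\[
\kappa=\e^{0.79}.
\]
Any exponent strictly between $7/9$ and $4/5$ would do. For $V\in\V_\e^e$, let $Y_V\in\V_\e^o$ solve the coercive problem
\[
(Q_r+n_{U_o})(Y_V,Y)+\kappa^2\langle Y_V,Y\rangle=n_{U_e}(V,Y)\quad\text{for all }Y\in\V_\e^o ,
\]
and define on $\V_\e^e$ the form
\[
\mathcal{W}(V,V')=n_{U_o}(V,V')-n_{U_e}(Y_V,V').
\]
For forms and operators we write $\re B=(B+B^*)/2$ and $\im B=(B-B^*)/2i$. Most of this section is devoted to the following reduction.

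\begin{lemma}\label{red}
For $\e$ small, the form $Q_r+\re\mathcal{W}$ defines a self-adjoint operator $\mathcal{A}_0$ in $\mathcal{H}^e$. Fix $\sigma>0$. If $\mathcal{A}_0$ has $n$ eigenvalues below $-4\sigma\e^2$, then $U$ has at least $n-o(1/\e)$ eigenvalues with $\re\lambda\ge\sigma\e^2$.
\end{lemma}

\textbf{Strategy.} To move $1/\e$ eigenvalues by a distance $\e^2$, one needs a perturbation whose Hilbert--Schmidt norm is of order $\e^{3/2}$. Our errors must therefore be $o(\e^{3/2})$ in that norm. After some estimates (section \ref{scirc}), we eliminate the odd modes (section \ref{selim}), bound the antisymmetric part (section \ref{santi}) and prove Lemma \ref{red} (section \ref{scount}). Negative eigenvalues of $\mathcal{A}_0$ are found in section \ref{scross}.

\subsection{Estimates near the critical circle}\label{scirc}

Let $\m$ be the Fourier multiplier on $L^2(\R^2)$ with symbol
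\[
m(k)=\mathbf{1}_{\mathcal{O}}(k)\,\kappa\,\big(\kappa^2+(|k|-k_c)^2\big)^{-1/2}.
\]
We denote by $\Sch_p$ the Schatten classes, so that $\Sch_2$ is the Hilbert--Schmidt class and $\|AB\|_{\Sch_2}\le\|A\|_{\Sch_4}\|B\|_{\Sch_4}$. The Kato--Seiler--Simon inequality (\cite{Simon}, Theorem 4.1) states that $\|f(x)h(-i\nabla)\|_{\Sch_p}\le C\|f\|_p\|h\|_p$ on $L^2(\R^n)$, for $p\ge2$. Thus
\begin{equation}\label{kss}
\|f\,\m\|_{\Sch_p}\lesssim\kappa^{1/p}\|f\|_p,\qquad p=2,4 .
\end{equation}
The Stein--Tomas theorem (\cite{Stein}, Chapter IX) states that $h\mapsto\int_{S^1}h(\omega)e^{i\omega\cdot x}d\omega$ is bounded from $L^2(S^1)$ to $L^6(\R^2)$. With the Cauchy--Schwarz inequality in $|k|$, it gives $\|\m\phi\|_6\lesssim\kappa^{1/2}\|\phi\|_2$. By interpolation,
\begin{equation}\label{st}
\|\m\phi\|_4\lesssim\kappa^{3/8}\|\phi\|_2 .
\end{equation}
The decay of the Bessel function $J_0$ shows that the convolution kernel $\mathcal{K}$ of $\m^2$ satisfies
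\begin{equation}\label{ker}
|\mathcal{K}(x)|\lesssim\kappa(1+|x|)^{-1/2}.
\end{equation}
Finally
\begin{equation}\label{overlap}
\mathfrak{a}(q):=\int m(k)^2m(k+q)^2dk\lesssim\min\big(\kappa,\ \kappa^{3/2}|q|^{-1/2}\big),
\end{equation}
and $\mathfrak{a}(q)=0$ for $|q|>4k_c$. Indeed, on a circle $|k|=s$ in $\mathcal{O}$ we have $|k+q|^2=s^2+|q|^2+2s|q|\cos\alpha$. So the angles $\alpha$ for which $\big||k+q|^2-k_c^2\big|\le t$ form a set of measure $O((t/|q|)^{1/2})$. Summing over $t=2^j\kappa$, the angular integral of $m(k+q)^2$ is $O((\kappa/|q|)^{1/2})$. The radial integral of $m(k)^2$ is $O(\kappa)$.

\subsection{Elimination of the odd modes}\label{selim}

Let $\mathcal{L}_e\oplus\mathcal{L}_o$ be the self-adjoint operator defined by $Q$ on $\V_\e$, and set
\[
S_e=(\mathcal{L}_e+\kappa^2)^{-1/2},\qquad S_o=\mathcal{L}_o^{-1/2},\qquad S=S_e\oplus S_o,\qquad\Lambda=\kappa S_e .
\]
The operator $S_o$ is uniformly bounded from $\mathcal{H}^o$ to $\V$. For $V=\Lambda f$ we have $Q(V)+\kappa^2\langle V,V\rangle=\kappa^2\langle f,f\rangle$. Hence Lemma \ref{linear} b) gives
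\begin{equation}\label{fact}
\Lambda=\E\,\m\,\Gamma_1+\kappa\,\Gamma_2 ,
\end{equation}
with $\Gamma_1:\mathcal{H}^e\to L^2(\R^2)$ and $\Gamma_2:\mathcal{H}^e\to\V^e$ uniformly bounded. By the Kato--Seiler--Simon inequality in $\R^3$, the restriction from $\V$ to $L^2(D_\e)$ has norm $O(\e^{-1/2})$ in $\Sch_4$. Using (\ref{kss}) with $f=\mathbf{1}_{\Omega_\e}$, we get
\begin{equation}\label{s4}
\|S_o\|_{\Sch_4}\lesssim\e^{-1/2},\qquad\|\Lambda\|_{\Sch_4}\lesssim\kappa^{1/4}\e^{-1/2}.
\end{equation}

Let $\|\cdot\|_*$ be the norm of the sum space $W^{1,4}+H^1$. By H\"older's inequality and $H^1\subset L^4$, the form $b$ is bounded by the $H^1$ norm of any one of its arguments, times the norms $\|\cdot\|_*$ of the other two. By Lemma \ref{ampl}, (\ref{st}) and (\ref{fact}),
\[
\|U_e\|_*\lesssim\e^{1/2},\qquad\|U_o\|_{H^1}\lesssim\e,\qquad\|\Lambda f\|_*\lesssim\kappa^{3/8}\|f\|_2 .
\]
Define $T$ on $\mathcal{H}$ by
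\[
\langle(1+T)f,f'\rangle=(Q_r+n_U)(Sf,Sf')+\kappa^2\langle Sf,Sf'\rangle .
\]
Its four blocks satisfy
\[
\|T_{ee}\|+\|T_{eo}\|^2+\|T_{oe}\|^2\lesssim\e\kappa^{-5/4}\to0,\qquad\|T_{oo}\|\lesssim\e .
\]
Consequently the operator
\[
K=\kappa^4(\mathcal{A}+\kappa^2)^{-1}=\kappa^4S(1+T)^{-1}S
\]
exists and belongs to $\Sch_2$. By (\ref{s4}), its blocks other than $K_{ee}$ have norm $O(\kappa^{13/4}\e^{-1})=o(\e^{3/2})$ in $\Sch_2$. The Schur complement formula gives
\begin{equation}\label{kee}
K_{ee}=\kappa^2\Lambda(1+\kappa^{-2}B)^{-1}\Lambda,\qquad B=\kappa^2\big(T_{ee}-T_{eo}(1+T_{oo})^{-1}T_{oe}\big).
\end{equation}
Here $\|B\|=o(\kappa^2)$ and $\langle Bf,f'\rangle=(Q_r-Q+\mathcal{W})(\Lambda f,\Lambda f')$. So $Q_r+\re\mathcal{W}$ is a closed form, $\mathcal{A}_0+\kappa^2$ is positive, and
\begin{equation}\label{k0}
K_0:=\kappa^4(\mathcal{A}_0+\kappa^2)^{-1}=\kappa^2\Lambda(1+\kappa^{-2}\re B)^{-1}\Lambda .
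\end{equation}

We call an operator \emph{negligible} if it is the sum of one of norm $o(\e^{3/2})$ in $\Sch_2$ and one of operator norm $O(\kappa^2\e)$. Let us compute $B$ up to negligible terms. For real $V\in\V$ and for $Y\in\V$ we can write
\[
n_V(\E\phi,Y)=\langle F_V\phi,Y\rangle,\qquad n_V(Y,\E\phi)=\langle Y,F_V'\phi\rangle .
\]
Here $F_V\phi$ is the sum of the two advection terms, and $F_V'\phi$ is obtained by integrating $b(V,Y,\E\phi)$ by parts. Both are finite sums of products of a component of $V$ or $\nabla V$, a real smooth function of $z$, and a derivative of $\phi$. By (\ref{kss}),
\begin{equation}\label{F}
\|F_V\m\|_{\Sch_p}+\|F_V'\m\|_{\Sch_p}\lesssim\kappa^{1/p}\|V\|_{W^{1,p}},\qquad p=2,4 .
\end{equation}

Insert (\ref{fact}) in $n_{U_o}(\Lambda f,\Lambda f')$. The two terms with one factor $\Gamma_2$ are $O(\kappa^{3/2}\e)$ in $\Sch_2$. The term with two such factors is $O(\kappa^2\e)$ in operator norm. All three are negligible.

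Next, $\kappa T_{oe}$ is the operator of the form $n_{U_e}(\Lambda f,S_of')$. It splits as $A_0+A_1+A_2$. Here $A_0$ comes from $\Psi$ and $\E\m\Gamma_1$, $A_1$ from $U_e'$ and $\E\m\Gamma_1$, and $A_2$ from $U_e$ and $\kappa\Gamma_2$. We have
\[
\|A_0\|_{\Sch_2}\lesssim\kappa^{1/2},\quad\|A_0\|_{\Sch_4}\lesssim\kappa^{1/4}\e^{1/2},\quad\|A_1\|_{\Sch_2}\lesssim\kappa^{1/2}\e,\quad\|A_2\|\lesssim\kappa\e^{1/2}.
\]
The operator $\kappa T_{eo}^*$ splits in the same way, with the same bounds. We expand the product in (\ref{kee}). The terms containing an index $1$ are $O(\kappa^{3/4}\e^{3/2})$ in $\Sch_2$. Those with indices $0$ and $2$ are $O(\kappa^{3/2}\e^{1/2})=O(\e^{1.68})$ in $\Sch_2$. The one with two indices $2$ is $O(\kappa^2\e)$ in operator norm. In the remaining term, replacing $(1+T_{oo})^{-1}$ by $1$ costs $O(\kappa^{1/2}\e^2)$ in $\Sch_2$. Therefore, up to a self-adjoint operator and a negligible one,
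\begin{equation}\label{Bmain}
B=\Gamma_1^*\,\m\,(M_1-M_2)\,\m\,\Gamma_1,\qquad M_1=\E^*F_{U_o},\quad M_2=(F_\Psi')^*\,G\,F_\Psi .
\end{equation}

\subsection{The antisymmetric part}\label{santi}

\begin{lemma}\label{anti}
For $i=1,2$ we have $\|\im(\m M_i\m)\|_{\Sch_2}=o(\e^{3/2})$.
\end{lemma}

\subsubsection{The operator $M_1$}

After an integration by parts in $z$, the kernel of $M_1$ in Fourier variables is, up to a constant factor,
\[
\int_I\nu(k,k',z)\cdot\widehat{U_o}(k-k',z)\,dz ,
\]
where $\nu$ is polynomial in $(k,k')$ and smooth in $z$. The component of $\nu$ which multiplies $\widehat{\theta_o}$ is real, being equal to
\[
-k_c^{-2}\big(k'\cdot(k-k')\,W'\Theta+|k'|^2(W\Theta)'\big).
\]
Since $\theta_o$ is real, its contribution to the kernel of $\im M_1$ carries a factor $O(|k-k'|)$. Hence
\[
\|\im(\m M_1\m)\|_{\Sch_2}^2\lesssim\int\mathfrak{a}(q)\big(|\widehat{u_o}|^2+|q|^2|\widehat{\theta_o}|^2\big)\,dq\,dz .
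\]
We split the integral at $|q|=\e^{1/3}$. By (\ref{overlap}) and Lemmas \ref{ampl} and \ref{mean}, it is
\[
O\big(\kappa\e^{20/9}+\kappa^{3/2}\e^{-1/6}\e^2\big)=O(\e^{3.01}).
\]

\subsubsection{The operator $M_2$: removal of the side walls}

The fields $F_\Psi\phi$ and $F_\Psi'\phi$ are bilinear differential expressions in $(\psi,\phi)$, with coefficients independent of $x$. By Leibniz's rule they can be written, in a unique way, as finite sums
\begin{equation}\label{dbeta}
F_\Psi\phi=\sum_\beta d_\beta(\psi\,\partial^\beta\phi),\qquad F_\Psi'\phi=\sum_\beta d_\beta'(\psi\,\partial^\beta\phi).
\end{equation}
Here $d_\beta,d_\beta'$ are differential operators in $x$, from functions to odd fields, with real coefficients depending only on $z$. For $\ell\ge1$, let $\Sigma_\ell$ be the set of points at distance less than $\ell$ from $\R^2\setminus\Omega_\e$. In Appendix \ref{appresp} we prove the next lemma.

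\begin{lemma}\label{resp}
There are kernels $Z_\beta$, which belong to $L^1(\R^2;H^1(I))$ together with all their horizontal derivatives, such that for $f\in L^2(\R^2)$ with frequencies in $|q|\le4k_c$,
\[
G^\infty d_\beta f=Z_\beta*f,\qquad\|(G-G^\infty)d_\beta f\|_2\lesssim\|\mathbf{1}_{\Sigma_\ell}f\|_2+\ell^{-1}\|f\|_2 .
\]
\end{lemma}

We apply it to $f=\psi\,\partial^\beta\m\phi$. By the min-max principle the inequality passes to Schatten norms:
\[
\|(G-G^\infty)F_\Psi\m\|_{\Sch_4}\lesssim\|\mathbf{1}_{\Sigma_\ell}\psi\,\m\|_{\Sch_4}+\ell^{-1}\kappa^{1/4}\e^{1/2}.
\]
Outside $\Omega_\e$ we have $\Psi=-U'$, so $\psi$ is $O(\e)$ in $L^4$ there. This region contributes $O(\kappa^{1/4}\e)$. The set $\Sigma'=\Sigma_\ell\cap\Omega_\e$ meets any disc of radius $t$ in an area $O(\ell t)$, because $\partial\Omega$ is Lipschitz. By (\ref{ker}) and Schur's test,
\[
\|\mathbf{1}_{\Sigma'}\psi\,\m\|_{\Sch_4}^4=\iint_{\Sigma'\times\Sigma'}\psi(x)^2\psi(y)^2|\mathcal{K}(x-y)|^2\lesssim\|\psi\|_4^4\,\kappa^2\ell\,|\log\e| .
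\]
Set $M_2^\infty=(F_\Psi')^*G^\infty F_\Psi$ and $\ell=\e^{-1/4}$. With (\ref{F}) for $F_\Psi'$ and $p=4$, we obtain
\[
\|\m(M_2-M_2^\infty)\m\|_{\Sch_2}\lesssim\kappa^{3/4}\e\,(\ell|\log\e|)^{1/4}+\kappa^{1/2}\e^{3/2}+\kappa^{1/2}\e/\ell=O(\e^{1.52}).
\]

\subsubsection{The operator $M_2^\infty$}

By (\ref{dbeta}) and Lemma \ref{resp}, for $\phi,\phi'$ with frequencies in $\mathcal{O}$,
\[
\int M_2^\infty\phi\ \overline{\phi'}=\sum_{\alpha,\beta}\int\big(t_{\alpha\beta}*(\psi\,\partial^\beta\phi)\big)\,\psi\,\partial^\alpha\overline{\phi'},\qquad t_{\alpha\beta}=(d_\alpha')^*Z_\beta\in L^1(\R^2).
\]
The kernels $t_{\alpha\beta}$ are real and independent of $\e$. The operators $\E$ and $G^\infty$, and the two bilinear expressions in (\ref{dbeta}), commute with the rotation by $\pi$ about the vertical axis. Since (\ref{dbeta}) is unique, this gives $t_{\alpha\beta}(-y)=(-1)^{|\alpha|+|\beta|}t_{\alpha\beta}(y)$.

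Put $h_y(x)=\psi(x+y/2)\psi(x-y/2)$. This function is real, even in $y$, and $\|h_y\|_2\lesssim\e$. Up to a constant factor, the Fourier kernel of $M_2^\infty$ is $\int\tau(k,k',y)\,\widehat{h_y}(k-k')\,dy$, where
\[
\tau(k,k',y)=e^{-i(k+k')\cdot y/2}\sum_{\alpha,\beta}(-ik)^\alpha(ik')^\beta\,t_{\alpha\beta}(y).
\]
We have $\tau(k,k',-y)=\overline{\tau(k,k',y)}$, so $\tau$ may be replaced by its real part. The kernel of the adjoint is then obtained by exchanging $k$ and $k'$ in $\tau$. On $\mathcal{O}\times\mathcal{O}$,
\[
|\tau(k,k',y)-\tau(k',k,y)|\lesssim|k-k'|\sum|t_{\alpha\beta}(y)| .
\]
Minkowski's inequality and (\ref{overlap}) now give
\[
\|\im(\m M_2^\infty\m)\|_{\Sch_2}\lesssim\sup_y\Big(\int\mathfrak{a}(q)|q|^2|\widehat{h_y}(q)|^2dq\Big)^{1/2}\lesssim\kappa^{3/4}\e=O(\e^{1.59}).
\]
This completes the proof of Lemma \ref{anti}.

\subsection{Counting the eigenvalues}\label{scount}

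By (\ref{Bmain}) and Lemma \ref{anti}, $\im B$ is negligible. By (\ref{kee}) and (\ref{k0}),
\[
K_{ee}-K_0=-i\Lambda(1+\kappa^{-2}B)^{-1}(\im B)(1+\kappa^{-2}\re B)^{-1}\Lambda .
\]
We have $\|\Lambda\|\le1$ and $\kappa^2\e\|\Lambda\|_{\Sch_4}^2\lesssim\kappa^{5/2}=o(\e^{3/2})$. Extending $K_0$ by zero on $\mathcal{H}^o$, we conclude that
\begin{equation}\label{close}
\|K-K_0\|_{\Sch_2}=o(\e^{3/2}).
\end{equation}

The next step is a Hilbert--Schmidt form of an estimate of Kahan \cite{Kahan} for nearly Hermitian matrices. Let $z_j$ be the nonzero eigenvalues of $K$, with algebraic multiplicity. Schur's triangularization gives an orthonormal family $f_j$ with $\langle Kf_j,f_j\rangle=z_j$. Put $K_1=\sum(\re z_j)\langle\cdot,f_j\rangle f_j$. Lidskii's theorem (\cite{Simon}, Chapter 3) gives $\Tr K^2=\sum z_j^2$. Taking real parts, we find
\[
\|\re K-K_1\|_{\Sch_2}^2=\|\re K\|_{\Sch_2}^2-\sum(\re z_j)^2=\|\im K\|_{\Sch_2}^2-\sum(\im z_j)^2 .
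\]
As $K_0$ is self-adjoint, (\ref{close}) implies $\|K_0-K_1\|_{\Sch_2}^2=o(\e^3)$. So $K_0-K_1$ has only $o(1/\e)$ eigenvalues larger than $2\sigma\e^2$.

If $\mathcal{A}_0$ has $n$ eigenvalues below $-4\sigma\e^2$, then $K_0$ has $n$ eigenvalues above $\kappa^2+4\sigma\e^2$. By the min-max principle, at least $n-o(1/\e)$ of the numbers $\re z_j$ exceed $\kappa^2+2\sigma\e^2$. Each such $z_j$ equals $\kappa^4/(\kappa^2-\lambda)$ for an eigenvalue $\lambda$ of $U$, and
\[
\re\lambda\ge\kappa^2-\frac{\kappa^4}{|z_j|}\ge\frac{2\sigma\e^2\kappa^2}{\kappa^2+2\sigma\e^2}\ge\sigma\e^2 .
\]
This proves Lemma \ref{red}.

\subsection{Growing rolls: proof of Theorem \ref{crit}}\label{scross}

Let $\Phi_\omega$ be as in Lemma \ref{linear} c). The components of $\Phi_\omega$ and $\nabla\Phi_\omega$ are linear combinations, with bounded coefficients, of functions
\begin{equation}\label{shape}
\e^{1+|\alpha|}(\partial^\alpha a)(\e x)\,e^{ik_c\omega\cdot x}\,p(z),
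\end{equation}
where $\alpha$ and the smooth profile $p$ range over a fixed finite set.

Put $\mathcal{I}V=U_e\otimes(V,\nabla V)$. Integrating by parts so that no derivative falls on $U_e$, we see that $n_{U_e}(V,Y)$ and $n_{U_e}(Y,V)$ depend on $V$ only through $\mathcal{I}V$, and are bounded by $C\|\mathcal{I}V\|_2\|Y\|_{H^1}$. Hence
\begin{equation}\label{I}
n_{U_e}(Y_V,V')=(\mathcal{T}\mathcal{I}V,\mathcal{I}V')_{L^2}\quad\text{with }\|\mathcal{T}\|\le C .
\end{equation}
By (\ref{shape}) and (\ref{dens}), $\|\mathcal{I}\Phi_\omega\|_2^2\le C\e^2\int\rho a^2+o(\e^2)$. In the same way
\[
n_{U_o}(\Phi_\omega,\Phi_\omega)=\e^2\int a(\e x)^2\,U_o\cdot p_\omega(z)+O(\e^3),
\]
where $p_\omega$ is bounded in a fixed finite-dimensional space of profiles. By (\ref{weak}) this term obeys the same bound. This defines $g=g(\mathcal{P})$ such that, uniformly in $\omega$,
\begin{equation}\label{diag}
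(Q_r+\re\mathcal{W})(\Phi_\omega,\Phi_\omega)\le c_*\e^2\int\Big(\xi^2|\omega\cdot\nabla a|^2+(g\rho-1)a^2\Big)+o(\e^2).
\end{equation}

Assume (\ref{neg}). It remains true on a closed arc of directions. On this arc we choose $\omega_1,\dots,\omega_J$ at mutual distances at least $\e$, with $J$ of order $1/\e$, and we write $\Phi_j=\Phi_{\omega_j}$. Let $H$ be the matrix, on these fields, of the form $Q_r+\re\mathcal{W}+4\sigma\e^2\langle\cdot,\cdot\rangle$. For $\sigma>0$ small and fixed, (\ref{diag}) gives
\begin{equation}\label{trace}
-\Tr H\gtrsim\e .
\end{equation}
Since $Q\ge0$, we have $H\ge H'$, where $H'$ is the matrix of $\re\mathcal{W}-C\e^2\langle\cdot,\cdot\rangle$. We claim that
\begin{equation}\label{Hp}
\|H'\|_{\Sch_2}\lesssim\e^{3/2}.
\end{equation}
For $\tilde a\in C_c^\infty(\R^2)$, the Gram matrix of the functions $\e\tilde a(\e x)e^{ik_c\omega_j\cdot x}$ has entries which decay rapidly in $|\omega_i-\omega_j|/\e$. By Schur's test its operator norm is bounded. Hence, for $f\in L^2(\R^2)$,
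\begin{equation}\label{bessel}
\sum_{i,j}\Big|\e^2\int f(x)\,\tilde a(\e x)\,e^{ik_c(\omega_j-\omega_i)\cdot x}dx\Big|^2\lesssim J\e^2\|f\|_2^2\lesssim\e\|f\|_2^2 .
\end{equation}
Consider the three matrices $\e^2\langle\Phi_j,\Phi_i\rangle$, $n_{U_o}(\Phi_j,\Phi_i)$ and $(\mathcal{I}\Phi_j,\mathcal{I}\Phi_i)$. By (\ref{shape}), their entries are bounded combinations of finitely many integrals as in (\ref{bessel}). The functions $f$ are $\e^2\mathbf{1}_{\Omega_\e}$, and weighted vertical means of $U_o$, $\nabla U_o$ or $|U_e|^2$. All of them are $O(\e)$ in $L^2$, so the three matrices are $O(\e^{3/2})$ in $\Sch_2$. For the third one, this says that the map $(c_j)\mapsto\sum c_j\mathcal{I}\Phi_j$ is $O(\e^{3/4})$ in $\Sch_4$. With (\ref{I}), this proves (\ref{Hp}).

Let $P$ be the spectral projection of $H$ on its negative eigenvalues, and $n$ its rank. By (\ref{trace}) and (\ref{Hp}),
\[
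\e\lesssim-\Tr(PH)\le-\Tr(PH')\lesssim n^{1/2}\e^{3/2},
\]
so $n\gtrsim1/\e$. By the min-max principle, $\mathcal{A}_0$ has at least $n$ eigenvalues below $-4\sigma\e^2$. Lemma \ref{red} now gives Theorem \ref{crit}.

\section{Orientation of the rolls at the wall}\label{send}

\begin{proof}[Proof of Theorem \ref{main}]
Estimate (\ref{normal}) was proved in section \ref{swall}. Enlarge $C$ so that $C>4g/k_c^2$. If the alternative were false, there would be sequences $\e\to0$ and $\gamma\to0$, and steady solutions for which both i) and ii) fail. We may assume that $\rho_\e\rightharpoonup\rho$. By Theorem \ref{crit}, the integral in (\ref{neg}) is then nonnegative for all $a$ and $\omega$.

Take $\omega=(1,0)$ and $a=a_1(X_1)a_2(X_2)$, supported in $(0,L)\times(\delta/2,\delta)$. Let $a_1$ tend to $\sin(\pi X_1/L)$ in $H_0^1(0,L)$, and let $a_2$ increase to $1$ on $(\delta/2,\delta)$. No derivative of $a_2$ occurs in (\ref{neg}), so we obtain
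\[
g\int_\B\rho\ \ge\ \Big(1-\frac{\pi^2\xi^2}{L^2}\Big)\frac{L\delta}{4}.
\]
By Lemma \ref{ampl} and (\ref{dens}), $\e^{-2}[\,|\nabla_x\theta|^2]_\B$ tends to $k_c^2(L\delta)^{-1}\int_\B\rho$. Hence i) holds for small $\e$ in the sequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{smooth} and \ref{axi}]
Let $L=2\pi\xi$. If $C_0$ is large enough and $R\ge C_0$, then within distance $L+4$ of any of its points, $\partial\Omega$ is a graph over the tangent line, of height at most $C_0/(5R)$. Put $\delta=C_0/R$. Choose coordinates in which the point is $(L/2,\delta/4)$ and the inward normal is $(0,1)$. Then (\ref{box}) holds. Finitely many of these boxes cover $\partial\Omega$, and Corollary \ref{smooth} follows from Theorem \ref{main}.

If $\Omega$ is a large disc and $U$ is axisymmetric, then $\nabla_x\theta$ is radial, so $|\nabla_x\theta|^2\le2|\partial_2\theta|^2$ in such a box. By (\ref{normal}), $[\,|\nabla_x\theta|^2]_\B\le2CC_0\e^2/R$. This excludes i) for $R\ge R_0(\mathcal{P})$, so ii) holds.
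\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{linear}}\label{appneutral}

The uniqueness and nondegeneracy of the minimum of the neutral curve are usually read from a computation. We prove them here, using a sine expansion in the manner of Jeffreys \cite{Jef}.

Fix a wave vector $k\ne0$, and put $s=|k|$, $t=s^2/\pi^2$ and $\mathsf{R}=r^2/\pi^4$, where $r$ is for now a free parameter. A solenoidal field has $\hat v_3=w\in H_0^2(I)$ and $\hat v_h=ik\,w'/s^2+v_\perp k^\perp/s$. Let $w_n,\vartheta_n$ be the coefficients of $w,\hat\vartheta$ on the basis $\sqrt2\sin n\pi(z+\frac12)$. At this wave vector, $Q_r$ equals
\[
\|v_\perp'\|_2^2+s^2\|v_\perp\|_2^2+\sum_n\pi^2(n^2+t)\Big|\vartheta_n-\frac{rw_n}{\pi^2(n^2+t)}\Big|^2+\frac{\pi^2}{t}\sum_np_n|w_n|^2 ,
\]
where
\[
p_n=(n^2+t)^2-\frac{\mathsf{R}t}{n^2+t}.
\]
Assume $0\le\mathsf{R}\le31$. Since $t/(n^2+t)^3\le4/(27n^4)$, we have $p_2>0$, and $p_n\ge0.94(n^2+t)^2$ for $n\ge3$. So $Q_r\ge0$ on the fields with $w_1=0$, which include the odd fields.

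For even fields only odd $n$ occur, and the condition $w'=0$ on $\partial I$ reads $\sum nw_n=0$. By the Cauchy--Schwarz inequality, the minimum of $Q_r$ for given $w_1$ is $\pi^2t^{-1}\mathsf{F}|w_1|^2$, where
\[
\mathsf{F}(t,\mathsf{R})=p_1+\frac1{\mathsf{S}},\qquad\mathsf{S}=\sum_{n=3,5,\dots}\frac{n^2}{p_n}\ge\frac{9}{(9+t)^2}.
\]
Let dots denote derivatives in $t$. We have $\ddot p_n\ge2$ for all $n$, and $0<\dot p_n\le2(n^2+t)$ for $n\ge3$. Thus
\[
\ddot{\mathsf{S}}\le\sum\frac{2n^2\dot p_n^2}{p_n^3}\le\frac{10\,\mathsf{S}}{(9+t)^2}\le\frac{10}{9}\mathsf{S}^2,\qquad\ddot{\mathsf{F}}\ge2-\frac{\ddot{\mathsf{S}}}{\mathsf{S}^2}\ge\frac89 .
\]
So $\mathsf{F}$ is uniformly convex in $t$. It is strictly decreasing in $\mathsf{R}$ for $t>0$, and it is positive when $t=0$ or $\mathsf{R}=0$. Also $\mathsf{F}(1,31)\le4-\frac{31}{2}+\frac{100}{9}<0$. Hence there is a unique $\mathsf{R}_c\in(0,31)$ with $\min_t\mathsf{F}(t,\mathsf{R}_c)=0$. The minimum is attained at a single $t_c>0$ and is nondegenerate. This defines $r_c$ and $k_c$, and shows that $Q\ge0$.

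We now use the identity
\[
Q(V)=(1-r_c/r)\|\nabla V\|_2^2+(r_c/r)\,Q_r(V).
\]
With $\mathsf{R}=31$, it shows that $Q$ is uniformly coercive on the fields with $w_1=0$, which proves a). For $\mathsf{R}$ slightly larger than $\mathsf{R}_c$, convexity gives $\mathsf{F}>0$ for $k\notin\mathcal{O}$. So $Q$ is also uniformly coercive for these $k$.

Let $E(k)=(ik\,W_s'/s^2,W_s,\Theta_s)$ minimize $Q$ among the even fields with $w_1=w_*$, a positive constant. The profiles are real and even. They solve a differential system with constant coefficients, whose right side is a multiple of $\cos\pi z$, and they are smooth in $(s,z)$. We set $(W,\Theta)=(W_{k_c},\Theta_{k_c})$ and fix $w_*$ by $\int\Theta^2=1$. The function $\mu(s)=Q(E(k))$ vanishes only at $k_c$, and $\mu''(k_c)>0$. The equality $\mu(k_c)=0$ shows that $c_*>0$. The neutral curve is given near $k_c$ by $\mu(s)=2(r-r_c)\int W\Theta+o(r-r_c)$, so that $\mu''(k_c)=2c_*\xi^2$.

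For b), put $\hat\phi=\mathbf{1}_{\mathcal{O}}\,w_1/w_*$. For $k\in\mathcal{O}$, minimality gives
\[
Q(\hat V)=\mu(s)|\hat\phi|^2+Q\big(\hat V-\hat\phi E(k)\big),
\]
and the last term is coercive. Moreover $\mu(s)\ge c(s-k_c)^2$ there, and the symbol of $\E$ is $E(k)+O(|s-k_c|)$ in $H^1(I)$. Together with the coercivity outside $\mathcal{O}$, this proves b).

For c), we expand $W_s/s^2$ and $\Theta_s$ to first order in $k_c^2-s^2$. This defines $\E_1$ so that the symbol of $\E+\E_1(\Delta+k_c^2)$ is $E(k)+O((s-k_c)^2)$. The value of $Q$ on this symbol is a polynomial in $s$. By the Cauchy--Schwarz inequality for $Q$, it equals $c_*\xi^2(s-k_c)^2+O(|s-k_c|^3)$ near $k_c$. At $k=k_c\omega+\e q$ we have $s-k_c=\e\,\omega\cdot q+O(\e^2|q|^2)$. Plancherel's formula gives
\[
Q(\Phi_\omega)=c_*\xi^2\e^2\int|\omega\cdot\nabla a|^2+O(\e^3),\qquad(Q_r-Q)(\Phi_\omega)=-c_*\e^2\int a^2+O(\e^3),
\]
which proves c).

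\subsection{Proof of Lemma \ref{resp}}\label{appresp}

Take $\psi=e^{ip\cdot x}$ and $\phi=e^{ik\cdot x}$, and put $q=p+k$. The horizontal part of $F_\Psi\phi$ is the sum of a horizontal divergence and of
\[
ik_c^{-4}(WW')'\,(|p|^2k+|k|^2p)\,e^{iq\cdot x}.
\]
It vanishes when $q=0$; this expresses the known fact that straight rolls drive no mean flow. Since $k$ is arbitrary, the horizontal part of each symbol $d_\beta(q)$ vanishes at $q=0$.

Write $q=s\omega$ with $|\omega|=1$. The odd solenoidal fields with this wave vector are
\[
(i\omega\varphi'+\omega^\perp v_\perp,\ s\varphi,\ \vartheta),\qquad\varphi\in H_0^2(I),\quad v_\perp,\vartheta\in H_0^1(I),
\]
with $\varphi,\vartheta$ odd and $v_\perp$ even. On them $Q$ equals
\[
\|\varphi''-s^2\varphi\|_2^2+\|(v_\perp',\vartheta')\|_2^2+s^2\|(v_\perp,\vartheta)\|_2^2-2r_cs\re\int\varphi\overline\vartheta .
\]
This form is polynomial in $s$ and coercive for every $s\ge0$. So the components $(\varphi,v_\perp,\vartheta)$ of the symbol of $G^\infty d_\beta$ are smooth in $(s,\omega)\in[0,\infty)\times S^1$. At $s=0$ the three equations decouple. There $\varphi=v_\perp=0$ by the previous paragraph, and $\vartheta$ does not depend on $\omega$.

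We multiply the symbol by a smooth radial cutoff equal to $1$ for $|q|\le4k_c$. This defines $Z_\beta$, in the form
\begin{equation}\label{pot}
Z_\beta=(\partial_zA+\nabla^\perp\zeta,\ -\dv A,\ Z_\beta^\theta),
\end{equation}
where $A$, $\zeta$ and $Z_\beta^\theta$ have the symbols $i\omega\varphi$, $-iv_\perp/s$ and $\vartheta$, times the cutoff.

A compactly supported symbol which is smooth in $(s,\omega)$ has derivatives of order $j$ in $q$ of size $O(|q|^{-j})$. They are $O(|q|^{1-j})$ if it vanishes at $s=0$. By a dyadic decomposition, its kernel is $O((1+|x|)^{-2})$ in the first case and $O((1+|x|)^{-3})$ in the second. The symbol of $Z_\beta^\theta$ is of the second kind, up to a smooth function of $q$. Thus $\zeta=O((1+|x|)^{-2})$, while $A$, $\nabla\zeta$, $Z_\beta^\theta$ and all their horizontal derivatives are $O((1+|x|)^{-3})$. These bounds hold in $H_0^2(I)$ for $A$, and in $H_0^1(I)$ for the others. The first assertion of the lemma follows.

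Now multiply $A$, $\zeta$ and $Z_\beta^\theta$ by $\chi(x/\ell)$, where $\chi$ is smooth, equal to $1$ near $0$ and supported in $|x|<1/2$. Formula (\ref{pot}) then gives an odd solenoidal kernel $Z_\beta^\ell$, supported in $|x|<\ell/2$. The difference $Z_\beta-Z_\beta^\ell$ and its horizontal gradient are $O(1/\ell)$ in $L^1(\R^2;H^1(I))$. The field $Y=Z_\beta^\ell*\big((1-\mathbf{1}_{\Sigma_\ell})f\big)$ belongs to $\V_\e^o$, and Young's inequality gives
\[
\|Z_\beta*f-Y\|_{H^1}\lesssim\|\mathbf{1}_{\Sigma_\ell}f\|_2+\ell^{-1}\|f\|_2 .
\]
Finally, $Gd_\beta f$ is the $Q$-orthogonal projection of $G^\infty d_\beta f=Z_\beta*f$ on $\V_\e^o$. So it satisfies the same estimate as $Y$, which ends the proof.

\end{document}
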